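# Connected-intersecting families of graphs: a proof by triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Berkowitz, Devlin, Doppelt, Durham, Murthy and Vemuri showed by linear algebra that a family of graphs on $n$ vertices with pairwise connected intersections contains at most a $2^{-(n-1)}$ fraction of all graphs. We prove this by a direct injection, using only the fact that the parity of a triangle and two of its sides determine the third side.

## 1. The theorem and previous proofs

All graphs have vertex set $[n]=\{1,\dots,n\}$ and are identified with their edge sets. A family $\mathcal F$ is *connected-intersecting* if $G\cap H$ is connected for all $G,H\in\mathcal F$. The following theorem answers one case of a question of Chung, Graham, Frankl and Shearer [2].

**Theorem** (Berger et al. [1]). *For every $n\ge1$, the largest size of a connected-intersecting family of graphs on $[n]$ is*
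$$2^{\binom{n-1}{2}}=2^{\binom n2}/2^{n-1}.$$

The proof in [1] uses the anticlusters of Griggs and Walker [3]. It views graphs as vectors over $\mathbb F_2$, shows that the complete bipartite graphs form a subspace with $2^{n-1}$ elements, and shows that $\mathcal F$ meets each coset at most once. The simplest version I know is that of Leader, Ranđelović and Tan [4, Section 1], who describe this subspace as the span of $n-1$ linearly independent stars.

The contribution of this note is the more elementary proof in Section 2. It is complete as it stands and uses nothing from the later sections or the references.

## 2. The proof

Two graphs *agree* on a pair of vertices if the pair is an edge of both or of neither.

**Proof.** Fix a vertex $r$. For each of the $\binom{n-1}{2}$ triangles of $K_n$ through $r$, write down whether a graph contains an odd or an even number of its sides. Call this list the *record* of the graph. There are $2^{\binom{n-1}{2}}$ possible records.

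Suppose that $G,H\in\mathcal F$ have the same record. Then

> $(*)$ if $G$ and $H$ agree on two sides of a triangle through $r$, they agree on the third.

Given $v\ne r$, take a path $r,v_1,\dots,v_k=v$ in $G\cap H$. The graphs agree on its edges, so by $(*)$ they agree in turn on $rv_1,rv_2,\dots,rv_k$. Thus they agree on every pair containing $r$ and, by $(*)$ again, on every other pair. So $G=H$.

Hence $|\mathcal F|\le 2^{\binom{n-1}{2}}$. The graphs in which $r$ is adjacent to every other vertex attain this bound. ∎

## 3. Comparison and credit

**What has been removed.** After setting up the vector space, the proofs in [1, 4] take three steps.

1. They identify the cuts of $K_n$ with a subspace, which requires checking that a sum of cuts, or of stars, is a cut.
2. They find its size, by deciding when two vertex sets give the same cut or by checking linear independence.
3. They partition all graphs into cosets, count the cosets, and note that the intersection of two distinct graphs in one coset misses a cut.

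Section 2 has no counterpart to the first two steps. It constructs no auxiliary family and never needs to know which graphs, or how many, share a record. The bound is just the number of binary strings of length $\binom{n-1}{2}$. The third step is replaced by following a path. The earlier proof is already short, so the saving is in the notions and facts that the reader must supply rather than in the number of lines.

**What is classical.** The odd triples of a graph form its *two-graph*, a notion due to G. Higman. Two graphs have the same two-graph exactly when they differ by a cut; see Seidel [5]. The path argument is a case of the standard principle that a signed graph is determined by its cycle signs and its signs on a spanning tree; see Zaslavsky [6] for this theory. I claim no novelty for these ideas, only for their use as a direct proof of the theorem, which I have not found in the literature.

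In particular, the sets of graphs with a given record turn out to be the cosets of [1], although the proof does not use this. The appendix shows that the coincidence is unavoidable: every labelling that proves the theorem by pigeonhole induces the same partition of the connected graphs.

**The linear structure is not used implicitly.** The proof needs only $(*)$, which can hold when no suitable subgroup exists. Give each pair $e$ a palette $\{0,\dots,q_e-1\}$, where $q_{uv}\ge\max(q_{ru},q_{rv})$ for all distinct $u,v\ne r$. For a colouring $c$ of the pairs, record the residues
$$c(ru)+c(rv)+c(uv)\pmod{q_{uv}}.$$
Property $(*)$ still holds. The same proof therefore shows that a family of colourings, any two of which agree on a connected spanning graph, has at most $\prod_{e\not\ni r}q_e$ members. Fixing the colours at $r$ attains this bound.

The coset argument does not carry over directly. For $n=3$ and palette sizes $2,2,3$, it would need a subgroup of order $4$ in $\mathbb Z_2\times\mathbb Z_2\times\mathbb Z_3$. The only such subgroup contains $(0,0,0)$ and $(1,0,0)$, and these agree on a spanning path.

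## Appendix: the record is the only possible labelling

This appendix supports the comparison above and is not part of the proof of the theorem. Put $N=2^{\binom{n-1}{2}}$.

**Proposition.** *Label the connected graphs on $[n]$ with $N$ labels so that distinct graphs with connected intersection have different labels. Then two connected graphs have the same label if and only if they have the same record.*

**Proof.** We may assume $n\geq3$. Let $\mathcal C$ be the set of graphs with a given label. Every connected-intersecting family of size $N$ meets $\mathcal C$ exactly once. This has two consequences.

**(a)** *Every spanning tree lies in exactly one member of $\mathcal C$.* Indeed, the graphs containing the tree form such a family.

**(b)** *Every spanning forest $E$ with two components lies in at most two members of $\mathcal C$.* Suppose it lies in three members $G_1,G_2,G_3$, and choose $e_i\in G_i$ joining its components. By (a), the $e_i$ are distinct, and no member of $\mathcal C$ contains $E$ together with two of them. But the graphs containing $E$ and at least two of the $e_i$ form a connected-intersecting family of size $N$, as observed in [1]. This is a contradiction.

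Fix a triangle $abc$. Call a spanning forest *rooted* if it has three components, containing the roots $a$, $b$, $c$ respectively. We claim that all members of $\mathcal C$ containing a given rooted forest $T$ have the same parity on $abc$. Note that $T$ together with any two sides of $abc$ is a spanning tree.

Suppose first that no member contains $T$ and all three sides. By (a), there are three members that each contain $T$ and exactly two sides, and each side lies in two of them. By (b), any other member containing $T$ has no side. So all the parities are even.

Suppose instead that a member $Z$ contains $T$ and all three sides, and let $G\ne Z$ be a member containing $T$. By (a), $G$ has at most one side. Assume it has none. Extend $T$ to a spanning tree of $G$. By (a), this tree has an edge $e\notin Z$, joining, say, the components of $a$ and $b$. The members containing the trees $T+e+ac$ and $T+e+bc$ both differ from $G$, so they coincide by (b) applied to $T+e$. This member contains $T+ac+bc$, so it is $Z$, contradicting $e\notin Z$. Hence $G$ has exactly one side, and all the parities are odd. This proves the claim.

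Next we show that the common parity does not depend on $T$. Take a non-root vertex $v$ and a root $s$ outside its component. Replace the edge from $v$ to its parent by $vs$, obtaining a rooted forest $T'$. Since $T\cup T'$ is a forest, (a) gives a member containing both $T$ and $T'$, so they give the same parity. At most two such moves make $a$ the parent of $v$, and they change no other parent. Thus every rooted forest can be moved to the one in which all non-root vertices have parent $a$.

Every connected graph contains a rooted forest, so all members of $\mathcal C$ have the same parity on $abc$. As $abc$ was arbitrary, the label determines the record. The graphs in which $r$ is adjacent to every other vertex take each label and each record exactly once, so labels and records correspond bijectively. ∎
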